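\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem 0.1}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The inverse Gr\"obner basis problem by projection]{The inverse Gr\"obner basis problem by linear projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear projection of an intersection of quadrics gives a short proof of Taylor's theorem that a Cohen-Macaulay monomial ideal of codimension two is, up to radical and extension of the field, the initial ideal of a prime ideal. The proof applies to every monomial ideal that is equidimensional and connected in codimension one, and a variant needs no field extension.
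\end{abstract}
\maketitle

\section*{Introduction}

Which square-free monomial ideals are radicals of initial ideals of prime ideals? Kalkbrener and Sturmfels \cite[Theorem 1]{KS} (see also \cite{V}) showed that the simplicial complex of such an ideal must be pure and strongly connected, and raised the question of the converse. Dalbec settled the case of the ideal generated by all square-free monomials of one degree (see the introduction of \cite{T}). Taylor then proved the following theorem.

\begin{theorem}[{\cite[Theorem 0.1]{T}}]\label{thm:main}
Let $k$ be a field, and give $R=k[x_1,\ldots,x_r]$ a monomial order that respects total degree. If $I\subseteq R$ is a monomial ideal of codimension two with $R/I$ Cohen-Macaulay, then for some field $K\supseteq k$ the ring $S=K[x_1,\ldots,x_r]$ has a prime ideal $P$ with $\sqrt{\ini(P)}=\sqrt I\,S$.
\end{theorem}

Taylor's prime ideal is a second generic link. Her proof passes to $\sqrt I$ by polarization, alters a Hilbert-Burch matrix so that its minors have equal degree, invokes the Huneke-Ulrich theorem that generic links are prime, and finds a Gr\"obner basis of the link by comparing Hilbert series. We give a proof that needs none of these steps.

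There are two ingredients. First, the facets of $I$ are the blocks of consecutive letters in a single word. Giving each position in the word its own variable unfolds the zero set of $I$ into a chain of coordinate subspaces. Second, this chain is cut out by as many quadrics as its codimension. Setting the quadrics equal to indeterminates gives an irreducible variety whose part at infinity is the chain. We fold this variety back by a linear projection and take $P$ to be the ideal of the image.

The argument does not use the codimension, and it uses the Cohen-Macaulay hypothesis only to check the conditions of Kalkbrener and Sturmfels. With a little more work the quadrics can be replaced by a parametrization defined over $k$, which gives a stronger result.

\begin{theorem}\label{thm:general}
Let $R$ and the order be as in Theorem~\ref{thm:main}. If the facets of a proper monomial ideal $I\subseteq R$ form a pure and strongly connected complex, then $R$ has a prime ideal $P$ with $\sqrt{\ini(P)}=\sqrt I$.
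\end{theorem}

As in \cite{T}, prime ideals are not required to be homogeneous. In that setting Theorem~\ref{thm:general} answers the question of Kalkbrener and Sturmfels. It also shows that one can take $K=k$ in Theorem~\ref{thm:main}, which was left open in \cite{T}. We are not aware of a proof of Theorem~\ref{thm:main} other than Taylor's, or of an earlier proof of Theorem~\ref{thm:general}.

Several of the tools are borrowed. Adjoining indeterminates to obtain a prime ideal and then inverting them is also Taylor's device. Our quadrics are an instance of the sums of Schmitt and Vogel \cite{SV}. That the chain is a set-theoretic complete intersection is a special case of results of Morales \cite{M} and of Barile and Terai \cite{BT}. In the same direction, Kimura \cite{K} proved that square-free Cohen-Macaulay monomial ideals of codimension two are themselves set-theoretic complete intersections. The parametrization over $k$ is modelled on Sturmfels' description of initial complexes of toric varieties \cite{S}. Our proofs do not rely on any of these results.

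Section 1 constructs the word and Section 2 the variety. Section 3 completes the proof of Theorem~\ref{thm:main}. Section 4 proves Theorem~\ref{thm:general}, and Section 5 applies the construction to two ideals from \cite{T}.

We now fix notation. A monomial order \emph{respects total degree} if a monomial of larger degree is always larger. The initial term $\ini(f)$ is then a term of the top degree form of $f$, and $\ini(P)$ is generated by the initial terms of the non-zero elements of $P$. Points of $\PP^n_K$ have coordinates, numbered $0,\ldots,n$, in an algebraic closure of $K$. Closed sets are those defined by forms over $K$, so \emph{irreducible} means irreducible over $K$. For $X\subseteq\PP^n_K$ we write $X_\infty$ for the set of points of $X$ whose $0$th coordinate vanishes. From algebraic geometry we use the Nullstellensatz, Krull's height theorem, and the fact that the image of a projective variety under a morphism is closed.

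\section{Facets and words}

For $F\subseteq\{1,\ldots,r\}$ set $\pp_F=\langle x_v : v\notin F\rangle$. The \emph{facets} of a proper monomial ideal $I$ are the sets $F$ for which $\pp_F$ is a minimal prime of $I$. Thus the zero set of $I$ is the union of the coordinate subspaces indexed by the facets. The facets form a \emph{pure} complex if they all have the same size $d$. Two facets are then \emph{adjacent} if they share $d-1$ elements, and the complex is \emph{strongly connected} if the resulting graph on the facets is connected.

The first lemma is a case of Hartshorne's connectedness theorem \cite{H}. We recall the standard proof.

\begin{lemma}\label{lem:connected}
If $I$ is a proper monomial ideal and $R/I$ is Cohen-Macaulay, then the facets of $I$ form a pure and strongly connected complex.
\end{lemma}

\begin{proof}
The ideal $I$ is unmixed, so it has no embedded primes and its facets have a common size $d$. Suppose the facets split into two non-empty classes with no adjacency between the classes. Group the primary components accordingly to write $I=A\cap B$, and let $\qq$ be a minimal prime of $A+B$. Then $\qq\supseteq\pp_{F\cap G}$ for facets $F,G$ with $|F\cap G|\le d-2$. Hence $\dim(R/I)_\qq\ge2$, and $\qq$ is associated to neither $A$ nor $B$. Localize
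\[
0\longrightarrow R/I\longrightarrow R/A\oplus R/B\longrightarrow R/(A+B)\longrightarrow0
\]
at $\qq$. The first module has depth at least $2$ and the second has positive depth, so the third has positive depth. But the third is non-zero of finite length, a contradiction.
\end{proof}

A \emph{block} of a word $w_1\cdots w_n$, where $n\ge d$, is a set $\{w_p,\ldots,w_{p+d-1}\}$ with $1\le p\le n-d+1$.

\begin{lemma}\label{lem:word}
For a pure and strongly connected complex with facets of size $d\ge1$, there is a word whose blocks are exactly the facets, possibly with repetitions.
\end{lemma}

\begin{proof}
Choose a walk through adjacent facets that visits every facet, and start the word by listing the first facet. Suppose the word so far ends in $a_1\cdots a_d$, a list of the current facet, and the next facet is obtained by replacing $a_i$ with $b$. Append $a_1\cdots a_{i-1}b$. The first $i-1$ new blocks equal the current facet, and the last new block is the next facet.
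\end{proof}

\section{A chain of subspaces at infinity}

Fix $n\ge d\ge1$, and let $y_0,\ldots,y_n$ be coordinates on $\PP^n$. For $1\le p\le n-d+1$ let $W_p\cong\PP^{d-1}$ be the subspace on which all coordinates other than $y_p,\ldots,y_{p+d-1}$ vanish. Set $W=\bigcup_pW_p$.

\begin{prop}\label{prop:chain}
There are a field $K\supseteq k$ and an irreducible closed set $X\subseteq\PP^n_K$ with $X_\infty=W$ and $X\ne W$.
\end{prop}

\begin{proof}
For $d\le j\le n-1$ let $t_j$ be an indeterminate and set
\[
q_j=y_1y_{1+j}+y_2y_{2+j}+\cdots+y_{n-j}y_n.
\]
Let $K=k(t_d,\ldots,t_{n-1})$, and let $X$ be defined by the $n-d$ equations $q_j=t_jy_0^2$.

Take a point with $y_0=0$, and let $y_a$ and $y_b$ be its first and last non-zero coordinates. If $b-a<d$, then the point lies in $W$ and every term of every $q_j$ vanishes at it. If $b-a\ge d$, then the point is not in $W$, and $q_{b-a}$ takes the value $y_ay_b\ne0$. Hence $X_\infty=W$.

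By Krull's theorem every component of $X$ has dimension at least $d$, whereas $\dim W=d-1$. So the affine part $X\setminus W$ is non-empty and dense in $X$. It is the zero set of the ideal $\langle q_j-t_j\rangle$ of $K[y_1,\ldots,y_n]$. The quotient by this ideal is a non-zero localization of
\[
k[y_1,\ldots,y_n,t_d,\ldots,t_{n-1}]/\langle q_j-t_j\rangle\cong k[y_1,\ldots,y_n],
\]
so it is a domain. Thus $X\setminus W$ is irreducible, and so is $X$.
\end{proof}

\section{Proof of the main theorem}

\begin{mainthm}
Give $R$ a monomial order that respects total degree. If $I\subseteq R$ is a monomial ideal of codimension two with $R/I$ Cohen-Macaulay, then for some field $K\supseteq k$ the ring $S=K[x_1,\ldots,x_r]$ has a prime ideal $P$ with $\sqrt{\ini(P)}=\sqrt I\,S$.
\end{mainthm}

\begin{proof}
By Lemma~\ref{lem:connected} the facets of $I$ form a pure and strongly connected complex, and this is all we use about $I$. Let $d$ be the size of the facets. If $d=0$, take $K=k$ and $P=\langle x_1,\ldots,x_r\rangle$. Otherwise take a word $w_1\cdots w_n$ from Lemma~\ref{lem:word}, and take $K$ and $X\subseteq\PP^n_K$ from Proposition~\ref{prop:chain}. Define a linear projection $\pi$ from $\PP^n_K$ to $\PP^r_K$ by
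\[
x_0=y_0,\qquad x_v=\sum_{i\,:\,w_i=v}y_i\quad(1\le v\le r).
\]
The letters $w_p,\ldots,w_{p+d-1}$ are distinct, since they form a facet. So $\pi$ maps $W_p$ isomorphically onto the coordinate subspace indexed by this facet. In particular $\pi$ is defined at every point of $X_\infty=W$. It is also defined wherever $y_0\ne0$, so it is a morphism on $X$. Therefore $Z=\pi(X)$ is closed and irreducible. Since $x_0=y_0$ and every facet occurs as a block, we have $Z\ne Z_\infty$ and
\begin{equation}\label{eq:infinity}
Z_\infty=\pi(W)=\text{the zero set of $I$ in the hyperplane $x_0=0$}.
\end{equation}
Let $P\subseteq S$ be the ideal of the affine part $Z\setminus Z_\infty$. This set is irreducible and dense in $Z$. In particular $P$ is prime.

Let $0\ne f\in P$. The homogenization of $f$ vanishes on $Z$, so the top degree form of $f$ vanishes on $Z_\infty$. By \eqref{eq:infinity} this form lies in the square-free monomial ideal $\sqrt I\,S$, and hence so does each of its terms. Thus $\ini(P)\subseteq\sqrt I\,S$, and so $\sqrt{\ini(P)}\subseteq\sqrt I\,S$.

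Conversely, a monomial $u\in\sqrt I$ vanishes on $Z_\infty$. By the Nullstellensatz there are an integer $N\ge1$ and a form $g$ over $K$ such that $u^N-x_0g$ is homogeneous and vanishes on $Z$. Setting $x_0=1$ gives an element of $P$ equal to $u^N$ plus terms of smaller degree. Hence $u^N\in\ini(P)$, and $\sqrt I\,S\subseteq\sqrt{\ini(P)}$.
\end{proof}

\section{Removing the field extension}

This section is not needed for Theorem~\ref{thm:main}. The field $K$ entered the proof above only through Proposition~\ref{prop:chain}, so we give a second construction of $X$.

\begin{prop}\label{prop:ground}
Proposition~\ref{prop:chain} holds with $K=k$.
\end{prop}

\begin{proof}
Suppose $d=1$. Choose pairwise coprime non-constant $f_1,\ldots,f_n\in k[s]$, and let $X$ be the image of the morphism $\PP^1\to\PP^n$ that extends $s\mapsto(1:1/f_1(s):\cdots:1/f_n(s))$. The roots of $f_i$ go to the point $W_i$, and all other points, including $s=\infty$, go to points with $y_0\ne0$.

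Now suppose $e=d-1\ge1$. Let $U$ be the set of sequences $(u_1,\ldots,u_n)$ in $\bar k^*$ for which $u_{i+e}/u_i$ is independent of $i$. Any $d$ consecutive entries can be chosen freely, and the other entries are Laurent monomials in these. So $U$ is a torus, and is irreducible. Set $N=(n!)^2$ and $m_i=N/i^2$, and let $X\subseteq\PP^n_k$ be the closure of
\[
\{(1:u_1^{m_1}:\cdots:u_n^{m_n}) \mid u\in U\}.
\]
Then $X$ is irreducible and $X\ne X_\infty$.

If $1\le i<j\le n$ and $j-i\ge d$, then $u_iu_j=u_{i+e}u_{j-e}$ on $U$. Raising this to the power $N$ shows that $X$ satisfies the homogeneous equation
\[
y_i^{\,i^2}\,y_j^{\,j^2}=y_{i+e}^{\,(i+e)^2}\;y_{j-e}^{\,(j-e)^2}\;y_0^{\,2e(j-i-e)}.
\]
The exponent of $y_0$ is positive, so $y_iy_j=0$ on $X_\infty$. Hence $X_\infty\subseteq W$.

For the reverse inclusion fix $p$ with $1\le p\le n-e$. Define integers $a_1,\ldots,a_n$ by requiring that $a_i=i^2$ for $p\le i\le p+e$ and that $a_{i+e}-a_i$ be independent of $i$. The numbers $b_i=i^2-a_i$ vanish for $p\le i\le p+e$ and satisfy $b_{i+e}-b_i=2e(i-p)$. By induction away from this range, $b_i>0$ for all other $i$. For $u\in U$ and $\tau\in\bar k^*$ the sequence $(\tau^{-a_i}u_i)$ lies in $U$, so $X$ contains the point
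\[
(\tau^N:\tau^{m_1b_1}u_1^{m_1}:\cdots:\tau^{m_nb_n}u_n^{m_n}).
\]
As $X$ is closed, it also contains this point for $\tau=0$. That point lies in $W_p$, and its coordinates $u_p^{m_p},\ldots,u_{p+e}^{m_{p+e}}$ can be any non-zero values. Hence $W_p\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Repeat the proof in Section 3, with the hypothesis in place of Lemma~\ref{lem:connected} and Proposition~\ref{prop:ground} in place of Proposition~\ref{prop:chain}.
\end{proof}

\begin{rem}
Taylor observes that her construction gives $\ini(P)=IS$ when the ideal in Theorem~\ref{thm:main} is square-free and generated in one degree. Projection controls only the radical, but this supplement also has a short proof by adding generic constants. By the Hilbert-Burch theorem \cite[Theorem 1.4.17]{BH}, $I$ is generated by the maximal minors of an $m\times(m-1)$ matrix $(\phi_{ij})$ whose $j$th column consists of forms of one degree $e_j\ge1$. Let $K=k(t_{ij})$ for indeterminates $t_{ij}$. Let $J\subseteq S[x_0]$ be generated by the maximal minors of $(\phi_{ij}+t_{ij}x_0^{e_j})$, and let $P\subseteq S$ be obtained from $J$ by setting $x_0=1$.

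The ideal $\langle J,x_0\rangle=\langle I,x_0\rangle$ has codimension three. So $J$ has codimension at least two, and by Hilbert-Burch it is unmixed of codimension two. It follows that $x_0$ is a non-zero divisor modulo $J$, so $J$ is the homogenization of $P$. The top degree forms of $P$ therefore generate $IS$, and $\ini(P)=IS$. Finally, the elements $\phi_{ij}+t_{ij}$ are a set of polynomial variables for $R[t_{ij}]$ over $R$, and the maximal minors of a matrix of variables over a domain generate a prime ideal \cite[Section 7.3]{BH}. The proper ideal $P$ is a localization of this ideal, so it is prime.
\end{rem}

\section{Examples}

Both ideals below come from \cite[Section 4]{T}, with the variables renamed.

\begin{ex}
Let $I=\langle x_2x_3,\,x_2x_4,\,x_1x_3x_4\rangle\subseteq k[x_1,\ldots,x_4]$. The generators have different degrees, which requires no special treatment here. The facets $\{1,2\}$, $\{1,3\}$, $\{3,4\}$, $\{1,4\}$ are the blocks of the word $2\,1\,3\,4\,1$. The affine part of $X$ is given by
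\[
y_1y_3+y_2y_4+y_3y_5=t_2,\qquad y_1y_4+y_2y_5=t_3,\qquad y_1y_5=t_4,
\]
and the projection is $(x_1,x_2,x_3,x_4)=(y_2+y_5,\,y_1,\,y_3,\,y_4)$. Substituting $y_5=t_4/x_2$ and $y_2=x_1-t_4/x_2$ shows that $P$ is the saturation with respect to $x_2$ of
\[
\langle\,x_2^2x_3+x_1x_2x_4+t_4(x_3-x_4)-t_2x_2,\ \ x_2^3x_4+t_4x_1x_2-t_3x_2^2-t_4^2\,\rangle.
\]
\end{ex}

\begin{ex}
Let
\[
I=\langle x_1,x_2\rangle\cap\langle x_1,x_3\rangle\cap\langle x_3,x_4\rangle\cap\langle x_4,x_5\rangle\subseteq k[x_1,\ldots,x_5].
\]
Inverting $x_3$ turns $I$ into $\langle x_1,x_2\rangle\cap\langle x_4,x_5\rangle$, so $R/I$ fails Serre's condition $S_2$. Taylor found that the second generic link does not have the desired initial terms in this case. However, the facets are the blocks of the word $3\,4\,5\,2\,1\,3$, so the argument of Section 3 applies. The image of
\[
y_1y_4+y_2y_5+y_3y_6=t_3,\qquad y_1y_5+y_2y_6=t_4,\qquad y_1y_6=t_5
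\]
under $(x_1,\ldots,x_5)=(y_5,\,y_4,\,y_1+y_6,\,y_2,\,y_3)$ has a prime ideal $P$ with $\sqrt{\ini(P)}=IS$. Thus neither the Cohen-Macaulay property nor $S_2$ is necessary.
\end{ex}

\end{document}
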